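\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\CM}{\mathsf{CM}_{\mathbf{c}}}
\newcommand{\Irr}{\mathsf{Irr}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cont}{cont}

\begin{document}

\title{The Calogero-Moser partition for $G(m,d,n)$ via central characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of Bellamy's theorem, which obtains the Calogero-Moser partition for $G(m,d,n)$ from the one for $G(m,1,n)$. The proof compares the centres of the two rational Cherednik algebras. It includes a proof of the required description of the partition for $G(m,1,n)$, and it holds for all complex $G(m,1,n)$-equivariant parameters.
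\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The irreducible representations of a complex reflection group label the simple modules of its restricted rational Cherednik algebra. Grouping them by blocks gives the Calogero-Moser partition. For $G(m,1,n)$ and rational parameters, this partition was found with the help of quiver varieties \cite{GM} and rewritten in terms of residues of multipartitions in \cite{Mar1}. Bellamy \cite[Theorem 6.10]{Bel} then determined it for the normal subgroups $G(m,d,n)$, by developing a Clifford theory for the restricted algebras. Later Martino \cite{Mar2} proved the residue criterion for arbitrary parameters using Dunkl-Opdam elements, and applied the results of \cite{Bel} to pass to $G(m,d,n)$. The purpose of this note is to prove Bellamy's theorem more simply, without using any of these results. The inputs are the basic theorems of Etingof-Ginzburg and Gordon, stated in Section \ref{sec:RCA}, and classical representation theory of finite groups.

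The main simplification is to compare centres instead of restricted algebras. For a normal reflection subgroup $K$ of $W$, the centre attached to $W$ is the ring of invariants of the centre attached to $K$. Hence the families of $K$ below a given family of $W$ form one orbit. This observation, and the fact that each family has exactly one spherical member, replace the intermediate algebra, the comparison of induction functors and the twisted symmetric algebras of \cite[Sections 3 and 4]{Bel}. Next, a sorting argument produces a representation with irreducible restriction, so the primes dividing $d$ need not be treated one by one. Finally, for the residue criterion we follow Martino's strategy, but we obtain his central elements from two intertwining identities, with no need for the long commutator calculation or the Jack polynomials of \cite[Section 4]{Mar2}. The origins of the individual steps are indicated where they occur. As in \cite{Bel}, the parameter must be $G(m,1,n)$-equivariant; this is a restriction only when $n=2$ and $d$ is even.

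\section{The rational Cherednik algebra at $t=0$}\label{sec:RCA}

\subsection{Definitions and notation}\label{sub:defs}
Let $G \subset GL(\h)$ be a finite group generated by its set $\mc{S}(G)$ of complex reflections. We allow $\h$ to be reducible. For $s \in \mc{S}(G)$, choose $\alpha_s \in \h^*$ and $\alpha_s^\vee \in \h$ spanning the images of $s-1$, with $\alpha_s(\alpha_s^\vee)=2$. Given a conjugation invariant function $\cc : \mc{S}(G) \to \C$, the rational Cherednik algebra $H_G = H_{0,\cc}(G)$ is the quotient of $T(\h \oplus \h^*) \rtimes G$ by the relations
\begin{equation}\label{eq:rel}
[x,x'] = [y,y'] = 0, \qquad [y,x] = \sum_{s \in \mc{S}(G)} \cc(s)\, \alpha_s(y)\, x(\alpha_s^\vee)\, s \qquad (x,x' \in \h^*,\ y,y' \in \h).
\end{equation}
It is graded, with $\h^*$, $G$, $\h$ in \emph{degrees} $1$, $0$, $-1$. It is also filtered, with $\h \oplus \h^*$ of order one and $G$ of order zero; the \emph{symbol} of an element is its leading term for this filtration. Write $Z_G$ for the centre of $H_G$ and $\ee_G = |G|^{-1}\sum_{g \in G} g$. We use three results of Etingof and Ginzburg \cite[Theorem 1.3 and Section 3]{EG}.
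\begin{itemize}
\item[(a)] (PBW property) $H_G = \C[\h] \otimes \C G \otimes \C[\h^*]$ as a vector space, and $\gr H_G = \C[\h \oplus \h^*] \rtimes G$.
\item[(b)] (Satake isomorphism) The map $z \mapsto z\ee_G$ is an isomorphism $Z_G \to \ee_G H_G \ee_G$.
\item[(c)] $\gr Z_G = \C[\h \oplus \h^*]^G$. (This follows from (a) and (b) by taking symbols.)
\end{itemize}

\subsection{The restricted algebra}\label{sub:restricted}
The centre $Z_G$ contains $A = \C[\h]^G \otimes \C[\h^*]^G$. The restricted rational Cherednik algebra is $\bar{H}_G = H_G/A_+H_G$, where $A_+ \subset A$ is the augmentation ideal. By \cite[Proposition 4.3]{Gor}, for each $\lambda \in \Irr(G)$ there is a unique simple graded $\bar{H}_G$-module $L(\lambda)$ that vanishes in negative degrees and has $L(\lambda)_0 \cong \lambda$. As ungraded modules, the $L(\lambda)$ form an irredundant list of all the simple $\bar{H}_G$-modules.

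\subsection{The Calogero-Moser partition}\label{sub:CM}
We say that $\lambda$ and $\mu$ lie in the same \emph{family} if $L(\lambda)$ and $L(\mu)$ lie in the same block of $\bar{H}_G$. The families form the Calogero-Moser partition $\CM(G)$ of $\Irr(G)$. Let $\omega_\lambda : Z_G \to \C$ be the central character of $L(\lambda)$. By M\"uller's theorem (see \cite[(5.3)]{Gor}),
\[
\lambda \text{ and } \mu \text{ lie in the same family} \iff \omega_\lambda = \omega_\mu .
\]

Following \cite{BR}, define a linear map $\Omega : H_G \to \C G$ by $\Omega(f g f') = f(0)f'(0)\,g$ for $f \in \C[\h]$, $g \in G$ and $f' \in \C[\h^*]$. If $v \in L(\lambda)_0$ and $h \in H_G$, then $\h$ kills $v$, so the degree zero component of $hv$ is $\Omega(h)v$. Therefore
\begin{equation}\label{eq:Omega}
\Omega(z) \text{ acts on } \lambda \text{ as the scalar } \omega_\lambda(z), \quad \text{for all } z \in Z_G.
\end{equation}

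\subsection{}\label{lem:spherical}
Call $\lambda \in \Irr(G)$ \emph{spherical} if $\ee_G L(\lambda) \neq 0$. The next fact is known; it underlies the theorem of Bonnaf\'e and Rouquier \cite{BR} that a family has a unique member of minimal $b$-invariant.

\begin{lem}
Every family has exactly one spherical member.
\end{lem}

\begin{proof}
As for any idempotent in any algebra, $L \mapsto \ee_G L$ is a bijection from the isomorphism classes of simple $H_G$-modules with $\ee_G L \neq 0$ to those of simple $\ee_G H_G \ee_G$-modules. By (\ref{sub:defs})(b), there is thus exactly one simple $H_G$-module $L$ with $\ee_G L \neq 0$ and a prescribed central character $\omega_\lambda$. Since $\omega_\lambda(A_+)=0$, it is an $\bar{H}_G$-module. So $L \cong L(\mu)$ for a unique $\mu$, and $\omega_\mu = \omega_\lambda$.
\end{proof}

\section{Blocks of normal subgroups}

\subsection{}\label{lem:centres}
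In this section $K \triangleleft W$ are any two reflection groups on $\h$, and $\cc$ is a $W$-equivariant function on $\mc{S}(K)$, extended by zero to $\mc{S}(W)$. The relations (\ref{eq:rel}) and the PBW property identify $H_K$ with the subalgebra $\C[\h] \otimes \C K \otimes \C[\h^*]$ of $H_W$. The grading, the filtration and the map $\Omega$ of $H_W$ restrict to those of $H_K$, and $W$ acts on $H_K$ by conjugation. (For $D_n \triangleleft B_n$, the two centres are also compared in \cite{BT}.)

\begin{lem}
We have $Z_W = (Z_K)^W$. If $\mu \in \Irr(K)$ occurs in the restriction of $\lambda \in \Irr(W)$, then $\omega_\mu|_{Z_W} = \omega_\lambda$.
\end{lem}

\begin{proof}
Since $H_K$ and $W$ generate $H_W$, we have $(Z_K)^W \subset Z_W$. By averaging over $W$ and applying (\ref{sub:defs})(c) to both groups,
\[
\gr\big((Z_K)^W\big) = (\gr Z_K)^W = \C[\h \oplus \h^*]^W = \gr Z_W,
\]
so the inclusion is an equality. For $z \in Z_W$, (\ref{eq:Omega}) says that $\Omega(z) \in \C K$ acts on $\lambda$ as $\omega_\lambda(z)$ and on $\mu \subset \lambda$ as $\omega_\mu(z)$. These scalars must agree.
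\end{proof}

\subsection{}\label{thm:descent}
If $w \in W$ and $M$ is a module over $\C K$ or $H_K$, let ${}^wM$ be the same space with $h$ acting as $w^{-1}hw$. The characterisation of $L(\mu)$ in (\ref{sub:restricted}) gives ${}^wL(\mu) \cong L({}^w\mu)$. Hence $\omega_{{}^w\mu}(z) = \omega_\mu(w^{-1}zw)$, and $W$ permutes the families of $K$. Since $W$ commutes with $\ee_K$, it also permutes the spherical representations of $K$.

For $\mc{Q} \subset \Irr(W)$, let $\Gamma(\mc{Q}) \subset \Irr(K)$ be the set of constituents of the restrictions of members of $\mc{Q}$. When $W/K$ is cyclic, parts (1) and (3) below are contained in \cite[Theorem 4.11 and Lemma 4.12]{Bel}.

\begin{thm}
The sets $\Gamma(\mc{Q})$, for $\mc{Q} \in \CM(W)$, partition $\Irr(K)$. For each such $\mc{Q}$:
\begin{enumerate}
\item $\Gamma(\mc{Q})$ is a union of families of $K$, which $W$ permutes transitively;
\item if some $\lambda \in \mc{Q}$ remains irreducible on $K$, then $\Gamma(\mc{Q})$ is a single family;
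\item if $\mc{Q}$ has only one member, then each member of $\Gamma(\mc{Q})$ is a family by itself.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\omega$ be the central character of $\mc{Q}$. Every $\mu \in \Irr(K)$ occurs in the restriction of some irreducible $W$-module, so Lemma \ref{lem:centres} gives
\[
\Gamma(\mc{Q}) = \{ \mu \in \Irr(K) \, : \, \omega_\mu|_{Z_W} = \omega \}.
\]
Thus these sets partition $\Irr(K)$, and each is a $W$-stable union of families. Suppose that $\mu,\nu \in \Gamma(\mc{Q})$ and that $\omega_\nu$ is not $W$-conjugate to $\omega_\mu$. By the Chinese remainder theorem, there is $z \in Z_K$ on which $\omega_\nu$ vanishes and every conjugate of $\omega_\mu$ takes the value $1$. Then $\omega_\nu$ and $\omega_\mu$ differ on $\prod_{w \in W} wzw^{-1} \in Z_W$, a contradiction. This proves (1).

In case (2), the restriction of $\lambda$ is a member of $\Gamma(\mc{Q})$ fixed by $W$. Its family is then $W$-stable, and so equals $\Gamma(\mc{Q})$ by (1).

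In case (3), Clifford's theorem says that $\Gamma(\mc{Q})$ is a single $W$-orbit in $\Irr(K)$. It has a spherical member by (1) and Lemma \ref{lem:spherical}, so all its members are spherical. By the same lemma, no two of them share a family.
\end{proof}

\section{The imprimitive groups $G(m,d,n)$}

\subsection{Reflections and relations}\label{sub:reflections}
From now on $m = dp$, $W = G(m,1,n)$ and $K = G(m,d,n)$. Let $y_1,\dots,y_n$ be the standard basis of $\h = \C^n$, with dual basis $x_1,\dots,x_n$, and let $\zeta$ be a primitive $m$-th root of unity. The group $W$ is generated by the transpositions $s_{ij} \in S_n$ and the diagonal matrices $\eps_i$, where $\eps_i$ multiplies $y_i$ by $\zeta$ and fixes the other $y_j$. The subgroup $K$ is the kernel of the linear character $\delta$ that is trivial on $S_n$ and sends each $\eps_i$ to $\zeta^p$. Thus $W/K$ is cyclic of order $d$, with character group $C_d^\vee = \langle \delta \rangle$.

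The reflections of $W$ are the $\eps_i^l$ with $0<l<m$, on which $\cc$ takes a value $c_l$, and the elements
\[
s_{ij}^{(l)} = \eps_i^l s_{ij} \eps_i^{-l} = s_{ij}\eps_j^l\eps_i^{-l} \qquad (i \neq j,\ l \in \Z/m\Z),
\]
on which it takes a value $k$. The reflection $s_{ij}^{(l)}$ sends $x_j$ to $\zeta^{-l}x_i$ and $y_j$ to $\zeta^l y_i$, and we may take $\alpha_s = x_i - \zeta^l x_j$ and $\alpha_s^\vee = y_i - \zeta^{-l}y_j$ for it. Put
\[
\gamma_{ij} = k \sum_{l \in \Z/m\Z} s_{ij}^{(l)}, \qquad \theta(X) = \sum_{l=1}^{m-1} \frac{2c_l}{1-\zeta^{-l}}\, X^l, \qquad \theta_a = \theta(\zeta^a).
\]
Then $\gamma_{ij} = \gamma_{ji}$ commutes with $\eps_1,\dots,\eps_n$, and the last relation in (\ref{eq:rel}) reads
\begin{equation}\label{eq:wreath}
[y_i,x_i] = \theta(\eps_i) - \theta(\zeta^{-1}\eps_i) + \sum_{j \neq i} \gamma_{ij}, \qquad [y_i,x_j] = -k \sum_{l} \zeta^{-l} s_{ij}^{(l)} \quad (i \neq j).
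\end{equation}
If $\cc$ is extended by zero from $K$, then $c_l = 0$ unless $d$ divides $l$. In that case $\theta$ is a polynomial in $X^d$, and so
\begin{equation}\label{eq:periodic}
\theta_{a+p} = \theta_a \quad \text{for all } a.
\end{equation}

\subsection{Representations of $G(m,d,n)$}\label{sub:reps}
The irreducible $W$-modules are labelled by the $m$-multipartitions $\ul{\lambda} = (\lambda^0,\dots,\lambda^{m-1})$ of $n$, as follows \cite[Chapter 4]{JK}. Cut $\{1,\dots,n\}$ into consecutive intervals $I_a$ of sizes $|\lambda^a|$. Let $U_{\ul{\lambda}}$ be the tensor product of the Specht modules $V_{\lambda^a}$ of the symmetric groups on the $I_a$, and let $\eps_i$ act on it as $\zeta^a$ for $i \in I_a$. Inducing $U_{\ul{\lambda}}$ to $W$ gives the irreducible module labelled by $\ul{\lambda}$.

Write $\ul{\lambda} = (\ul{\lambda}_0,\dots,\ul{\lambda}_{d-1})$, where the \emph{segments} are $\ul{\lambda}_i = (\lambda^{ip},\dots,\lambda^{ip+p-1})$. Tensoring with $\delta$ rotates the segments by one step. Let $C^\vee_{\ul{\lambda}} \subset C_d^\vee$ be the stabiliser of $\ul{\lambda}$. By Clifford theory for a cyclic quotient (see \cite[Section 6]{Ste}), the restriction of $\ul{\lambda}$ to $K$ is a sum of $|C^\vee_{\ul{\lambda}}|$ distinct irreducible modules. As in \cite{Bel}, we label these by pairs $(\{\ul{\lambda}\},\epsilon)$, where $\{\ul{\lambda}\}$ stands for the $C_d^\vee$-orbit of $\ul{\lambda}$ and $\epsilon \in C^\vee_{\ul{\lambda}}$. We call $\ul{\lambda}$ \emph{$d$-stuttering} if all its segments are equal, that is, if $C^\vee_{\ul{\lambda}} = C_d^\vee$.

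\subsection{Dunkl-Opdam elements}\label{prop:central}
Here and in (\ref{thm:residue}), $\cc$ may be any parameter for $W$. Consider the following version of the elements of \cite{DO}:
\[
u_i = x_iy_i + \theta(\eps_i) + \sum_{j<i} \gamma_{ij} \in H_W \qquad (1 \le i \le n).
\]
They commute with $\eps_1,\dots,\eps_n$. Up to normalisation, the centrality statement below is \cite[Theorem 3.4]{Mar2}. The identities (\ref{eq:intertwine}) are a form of the relations for Griffeth's intertwiners \cite{Gri} (see also \cite{Web}), which he used together with Jack polynomials in the argument reported in \cite[Section 4]{Mar2}.

\begin{prop}
The $u_i$ commute with one another, and $P_r = u_1^r + \dots + u_n^r$ lies in $Z_W$ for every $r \geq 1$.
\end{prop}

\begin{proof}
Read indices modulo $n$. Let $\pi \in S_n$ be the cycle $i \mapsto i+1$, and set $v_i = \pi u_{i-1} \pi^{-1}$. We first show that
\begin{equation}\label{eq:intertwine}
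x_1 v_i = u_i x_1, \qquad v_i y_1 = y_1 u_i \qquad (1 \le i \le n).
\end{equation}
For $i=1$ we have $u_1 = x_1y_1 + \theta(\eps_1)$ and, by (\ref{eq:wreath}),
\[
v_1 = x_1y_1 + \theta(\eps_1) + \sum_{j>1}\gamma_{1j} = y_1x_1 + \theta(\zeta^{-1}\eps_1).
\]
So (\ref{eq:intertwine}) follows from $x_1\eps_1 = \zeta\eps_1x_1$ and $\eps_1y_1 = \zeta y_1\eps_1$. For $i>1$ we have $u_i = v_i + \gamma_{1i}$, and $v_i - x_iy_i$ commutes with $x_1$ and $y_1$. So (\ref{eq:intertwine}) follows from
\[
[x_iy_i,x_1] = -k\sum_l \zeta^{-l} x_i s_{i1}^{(l)} = -\gamma_{1i}x_1, \qquad [x_iy_i,y_1] = k\sum_l \zeta^{-l} s_{1i}^{(l)} y_i = y_1\gamma_{1i}.
\]

By (\ref{eq:intertwine}), $x_1y_1u_i = x_1v_iy_1 = u_ix_1y_1$, so $u_1$ commutes with every $u_i$. Also $\Phi = x_1\pi$ satisfies $u_i\Phi = \Phi u_{i-1}$, whence $[u_i,u_j]\Phi = \Phi[u_{i-1},u_{j-1}]$. Taking symbols shows that $\Phi$ is not a zero divisor. By induction on $i$, all the $u_i$ commute.

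Now fix $i<n$, and put $s = s_{i,i+1}$ and $\xi = k\sum_l \eps_i^l\eps_{i+1}^{-l}$. The element $\xi$ commutes with $s$ and with all the $u_j$. From the definitions, $s$ commutes with $u_j$ for $j \neq i,i+1$, and $u_{i+1} = su_is + \xi s$. Hence
\[
su_i = u_{i+1}s - \xi, \qquad su_{i+1} = u_is + \xi .
\]
It follows that $s$ commutes with $u_i+u_{i+1}$ and with $u_iu_{i+1}$, and therefore with $P_r$. Thus $P_r$ commutes with $W$. In particular $\sum_i v_i^r = \pi P_r \pi^{-1} = P_r$, and (\ref{eq:intertwine}) shows that $P_r$ commutes with $x_1$ and $y_1$. Together with $W$, these two elements generate $H_W$.
\end{proof}

\section{Combinatorics}

\subsection{The partition for $G(m,1,n)$}\label{thm:residue}
A node $b$ in row $i$ and column $j$ of a Young diagram has content $\cont(b) = j-i$. The \emph{residue} of a multipartition is
\[
\Res(\ul{\lambda}) = \sum_{a} \, \sum_{b \in \lambda^a} q^{\,\theta_a + mk \cont(b)},
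\]
an element of the free abelian group on the symbols $q^t$, $t \in \C$. It records a multiset of complex numbers, one for each node. The following criterion is that of \cite{GM, Mar1, Mar2}, and the idea of proving it by evaluating symmetric polynomials in the $u_i$ is Martino's \cite{Mar2}.

\begin{thm}
Two $m$-multipartitions of $n$ lie in the same family of $W$ if and only if they have the same residue.
\end{thm}

\begin{proof}
We begin with Weyl's generators for $\gr Z_W$. Let $R \subset \C[x,y]$ be spanned by the monomials $x^ay^b$ with $a \equiv b \bmod m$. Then $\gr Z_W = (R^{\otimes n})^{S_n}$ is spanned by the products $\prod_i f(x_i,y_i)$ with $f \in R$. By Newton's identities, such a product is a polynomial in the sums $\sum_i f(x_i,y_i)^r$. So $\gr Z_W$ is generated by the elements $p_{a,b} = \sum_i x_i^ay_i^b$ with $a \equiv b \bmod m$.

The symbol of $P_r$ is $p_{r,r}$. For $a \neq b$, choose an element of $Z_W$ with symbol $p_{a,b}$; since $Z_W$ is graded, we may replace it by its component of degree $a-b$. These elements and the $P_r$ generate $Z_W$. A homogeneous central element of nonzero degree acts on $L(\ul{\lambda})$ by a scalar while shifting degrees, so it acts by zero. Hence $\omega_{\ul{\lambda}}$ is determined by its values on the $P_r$.

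We compute these values on $U_{\ul{\lambda}} \subset L(\ul{\lambda})_0$, which is killed by the $y_i$. On this subspace $\gamma_{ij} = ks_{ij}\sum_l (\eps_j\eps_i^{-1})^l$ acts as $mk\,s_{ij}$ if $i$ and $j$ lie in the same interval $I_a$, and as zero otherwise. So for $i \in I_a$, the element $u_i$ acts as $\theta_a + mkJ_i$, where $J_i = \sum_{j \in I_a,\, j<i} s_{ij}$. By the Jucys-Murphy theorem (see \cite{OV}), $V_{\lambda^a}$ has a basis indexed by the standard tableaux with entries in $I_a$, in which $J_i$ acts diagonally by the content of the node containing $i$. Therefore
\[
\omega_{\ul{\lambda}}(P_r) = \sum_a \sum_{b \in \lambda^a} \big(\theta_a + mk\cont(b)\big)^r .
\]
A multiset of $n$ complex numbers determines, and is determined by, its power sums.
\end{proof}

\subsection{}\label{lem:sorting}
Assume from now on that $\cc$ is extended by zero from $K$. Define the residue of a $p$-multipartition by the formula in (\ref{thm:residue}), with $0 \le a < p$. Then (\ref{eq:periodic}) gives
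\begin{equation}\label{eq:additive}
\Res(\ul{\lambda}) = \Res(\ul{\lambda}_0) + \dots + \Res(\ul{\lambda}_{d-1}).
\end{equation}
The first paragraph of the next proof is the argument of \cite[Lemma 6.9]{Bel}. The second replaces \cite[Lemma 6.8]{Bel}, which handles one prime divisor of $d$ at a time.

\begin{lem}
Let $\mc{Q} \in \CM(W)$. Either $\mc{Q}$ consists of a single $d$-stuttering multipartition, or $\mc{Q}$ has a member with trivial stabiliser in $C_d^\vee$.
\end{lem}

\begin{proof}
We may assume that $d>1$ and that the first alternative fails. Then $\mc{Q}$ has a member that is not $d$-stuttering. Indeed, suppose that $(\alpha,\dots,\alpha)$ and $(\beta,\dots,\beta)$ are distinct members of $\mc{Q}$. Theorem \ref{thm:residue} and (\ref{eq:additive}) give $d\Res(\alpha) = d\Res(\beta)$, so $\Res(\alpha) = \Res(\beta)$, and so $(\beta,\alpha,\dots,\alpha)$ also lies in $\mc{Q}$.

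Take such a member $\ul{\lambda}$ and move all the segments equal to $\ul{\lambda}_0$ to the front. By (\ref{eq:additive}) and Theorem \ref{thm:residue}, the result still lies in $\mc{Q}$. The segments equal to $\ul{\lambda}_0$ now occupy the positions $\{0,\dots,r-1\}$ for some $0<r<d$. No nontrivial rotation of $\Z/d\Z$ preserves this set, since $0$ is its only element whose predecessor lies outside it.
\end{proof}

\subsection{The main result}\label{thm:main}
We now obtain \cite[Theorem 6.10]{Bel}. The assumptions made there, that $k \neq 0$ and that the parameter is rational in suitable coordinates, are not needed.

\begin{thm}
Let $\cc : \mc{S}(G(m,d,n)) \to \C$ be any $G(m,1,n)$-equivariant function, extended by zero. As $\mc{Q}$ runs through $\CM(G(m,1,n))$, the following rule lists all the families in $\CM(G(m,d,n))$.
\begin{enumerate}
\item If $\mc{Q}$ consists of a single $d$-stuttering multipartition $\ul{\lambda}$, then each of the $d$ representations $(\{\ul{\lambda}\},\epsilon)$, $\epsilon \in C_d^\vee$, is a family by itself.
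\item In every other case, $\Gamma(\mc{Q})$ is one family.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:descent}, the sets $\Gamma(\mc{Q})$ partition $\Irr(K)$. Case (1) is Theorem \ref{thm:descent}(3). In case (2), Lemma \ref{lem:sorting} provides a member of $\mc{Q}$ with trivial stabiliser in $C_d^\vee$. It remains irreducible on $K$ by (\ref{sub:reps}), so Theorem \ref{thm:descent}(2) applies.
\end{proof}

Combining this with Theorem \ref{thm:residue} makes the partition explicit.

\begin{cor}
Two distinct representations $(\{\ul{\lambda}\},\epsilon)$ and $(\{\ul{\mu}\},\eta)$ of $G(m,d,n)$ lie in the same family if and only if $\Res(\ul{\lambda}) = \Res(\ul{\mu})$, with one exception: they lie in different families if $\ul{\lambda} = \ul{\mu}$ is $d$-stuttering and no other multipartition has its residue.
\end{cor}

\section{Relation to Rouquier families}

\subsection{} In \cite[Section 7]{Bel}, the main theorem is applied to the first part of Martino's conjecture \cite{Mar1}, which compares Calogero-Moser families with the Rouquier families of a cyclotomic Hecke algebra. The link is that Rouquier families pass from $G(m,1,n)$ to $G(m,d,n)$ by the same rule as in Theorem \ref{thm:main}; see \cite[Theorem 3.10]{Chl}. This rule respects refinement. Indeed, let $\mc{P}$ be a Rouquier family contained in $\mc{Q} \in \CM(W)$. If $\mc{Q}$ falls under case (1), then $\mc{P} = \mc{Q}$ and both split into singletons; otherwise $\Gamma(\mc{P})$ lies in the single family $\Gamma(\mc{Q})$. So refinement, or equality, of the two partitions for $G(m,1,n)$ implies the same for $G(m,d,n)$. The Hecke algebra part of the argument in \cite{Bel} is unchanged, and Theorems \ref{thm:residue} and \ref{thm:main} supply the descriptions of the Calogero-Moser partitions that it uses.

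\end{document}
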